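# Intertwining operators as exponentials: a short proof of their $L^p$ bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fanelli, Su, Wang, Zhang and Zheng proved $L^p$ bounds for operators that intertwine scaling-critical electromagnetic Schrödinger operators. We give a short proof of their main theorem in every dimension, for the whole range of exponents, and under weaker hypotheses. Up to a change of angular basis, the intertwining operator is the exponential of an absolutely convergent integral. The integrand is a damped Hilbert transform times a difference of two heat semigroups. We also show that the range of exponents is sharp, and we remove the symmetry and Lipschitz assumptions on the electric potential from their planar theorem.

## 1. Introduction

### Setting and results

Let $d\ge2$, $S=\mathbb S^{d-1}$ and $n=(d-2)/2$. Let $A$ be a real Lipschitz tangent vector field on $S$, and let $a\in L^\infty(S)$ be real. Put
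$$L_0=(-i\nabla_S+A)^2+n^2,\qquad L_a=L_0+a,$$
and assume throughout that $L_a\ge0$. Take orthonormal bases of $L^2(S)$ with a common index set such that
$$L_0e_\alpha=\mu_\alpha^2e_\alpha,\qquad L_a\phi_\alpha=\nu_\alpha^2\phi_\alpha,\qquad \mu_\alpha,\nu_\alpha\ge0 .$$
These numbers are denoted $\tilde\mu_\alpha,\tilde\nu_\alpha$ in [1]. They tend to infinity. Write $\mu_*$ and $\nu_*$ for their minima, and note that $\mu_*\ge n$.

The Hankel transform
$$\mathcal H_\kappa f(\rho)=\int_0^\infty (r\rho)^{-n}J_\kappa(r\rho)f(r)\,r^{d-1}\,dr$$
is a unitary involution of $L^2(r^{d-1}dr)$. The intertwining operator of [1] is the unitary operator on $L^2(\mathbb R^d)$ given by
$$W\Big(\sum_\alpha f_\alpha(r)e_\alpha(\theta)\Big)=\sum_\alpha(\mathcal H_{\nu_\alpha}\mathcal H_{\mu_\alpha}f_\alpha)(r)\,\phi_\alpha(\theta).$$
It conjugates $(-i\nabla+A/|x|)^2$ to $(-i\nabla+A/|x|)^2+a/|x|^2$.

For a sequence $c=(c_\alpha)_{\alpha\in J}$, let $\|c\|_{M_q}$ be the best constant in the inequality
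$$\Big\|\sum c_\alpha x_\alpha e_\alpha\Big\|_{L^q(S)}\le C\,\Big\|\sum x_\alpha e_\alpha\Big\|_{L^q(S)}$$
for finite sums over $J$. Tensor-valued sequences are treated componentwise.

**Theorem 1.** *Assume the following.*

**(H1)** $\sup_\alpha|\nu_\alpha^2-\mu_\alpha^2|<\infty$.

**(H2)** *For all $\alpha$ in a set $J$ with finite complement, $\phi_\alpha=(1+R_\alpha)e_\alpha$ with $R_\alpha\in W^{d-1,\infty}(S)$, and for every $1<q<\infty$,*
$$\operatorname*{ess\,sup}_{\omega\in S}\Big(\|(R_\alpha(\omega))_{\alpha\in J}\|_{M_q}+\|(\nabla^{d-1}R_\alpha(\omega))_{\alpha\in J}\|_{M_q}\Big)<\infty .$$

*Let $1<p<\infty$. Then $W$ is bounded on $L^p(\mathbb R^d)$ if and only if*
$$\frac{n-\nu_*}{d}<\frac1p<\frac{d-n+\mu_*}{d}.\tag{1}$$
*The same statement holds for $W^*$, with $\mu_*$ and $\nu_*$ exchanged.*

The main theorem of Fanelli, Su, Wang, Zhang and Zheng [1, Theorem 2.9] is the "if" part under stronger hypotheses. They assume that the spectra form clusters, that $(e_\alpha)$ is a *discrete multiplier basis*, and that $L_a$ is a *proper perturbation* of $L_0$. Section 5 recalls the last two notions and checks that they imply (H1) and (H2). We do not use clusters.

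**Theorem 2.** *Let $d=2$.*

*(a) If (H1) holds and $\sum_\alpha\|\phi_\alpha-e_\alpha\|_\infty^2<\infty$, then $W$ and $W^*$ are bounded on $L^p(\mathbb R^2)$ for all $1<p<\infty$.*

*(b) Such bases exist for all $A$ and $a$ as above.*

This contains [1, Theorem 2.13]. That theorem requires $a$ to be Lipschitz, and also reflection symmetric when the magnetic flux lies in $\frac12\mathbb Z$.

### Previous proofs

For a single pair of orders, the boundedness of $\mathcal H_\nu\mathcal H_\mu$ is Guy's transplantation theorem [5]; see also Stempak [6]. Ciaurri [7] proved bounds that are uniform in the order. These give mixed-norm estimates with $L^2$ in the angle. The difficulty here is to sum the angular modes in $L^p$.

Miao, Su and Zheng [2] did this for $A=0$ and constant $a$, and [1] extends their method. The kernel of $\mathcal H_\nu\mathcal H_\mu$ is expanded in a hypergeometric series and cut into three regions. The part near the diagonal is cut into four further pieces. The pieces need finite-difference estimates in the angular index, several of which rest on [2, Lemmas 4.3, 4.5, 4.6]. The low modes are treated by a Mellin multiplier theorem and digamma asymptotics.

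More recently, D'Ancona, Gao and Zhang [3] bounded the planar Møller wave operators for $a\in W^{3,\infty}$ and flux outside $\frac12\mathbb Z$. They reprove the planar transplantation bound they need from uniform estimates of the Mellin symbol. Xiong, Yao and Zhang [4] treat a relativistic analogue, using mixed derivative estimates of a Mellin symbol and a joint spectral multiplier theorem. I know of no proof of the general theorem other than the one in [1].

### What is new

We bound the *logarithm* of the radial part of $W$. Define two operators on the sphere by
$$Ue_\alpha=\phi_\alpha,\qquad E_se_\alpha=\big(e^{-s\mu_\alpha^2}-e^{-s\nu_\alpha^2}\big)e_\alpha\quad(s>0).$$
After an elementary adjustment of finitely many modes,
$$W=U\exp\Big(\frac1{2\sqrt\pi}\int_0^\infty Z_sE_s\,\frac{ds}{s^{3/2}}\Big),\tag{2}$$
where $Z_s$ is a damped Hilbert transform in the variable $\log r$.

The operator $Z_s$ does not depend on $\alpha$, so the radial and angular variables are separated. The integral converges as soon as $\|E_s\|_{L^p\to L^p}=O(s^{1/2+\varepsilon})$, and this follows from one commutator estimate.

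The proof uses no kernel expansions, no Gamma function asymptotics and no estimates of radial kernels or symbols in the angular index. The only result on singular integrals that it needs is M. Riesz's theorem on the Hilbert transform.

The scalar identities behind (2) are classical: they are the Gauss–Malmstén integral and Bochner's subordination formula. Freezing a variable, as in Section 4, is a standard device that also underlies [1, Lemma 2.3].

## 2. Classical tools

We write $\|\cdot\|_q$ for both the $L^q$ norm and the operator norm on $L^q$. An operator on $L^2$ is called bounded on $L^q$ if it satisfies an $L^q$ bound on $L^2\cap L^q$. By Fubini's theorem, radial operators and angular operators act on $L^q(\mathbb R^d)$ with unchanged norms.

**Heat semigroups.** Let $P_s=e^{-sL_0}$. The diamagnetic inequality gives $|P_sf|\le e^{s\Delta_S}|f|$. See [9] for smooth $A$; the Lipschitz case follows by uniform approximation of $A$. By the Gaussian bound on the sphere [10, Chapter 5], the kernel of $P_s$ satisfies
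$$|K_s(\omega,\theta)|\le Cs^{-(d-1)/2}e^{-c|\omega-\theta|^2/s}\qquad(0<s\le1).\tag{3}$$
The Dyson series gives $|(e^{-sL_a}-P_s)f|\le(e^{s\|a\|_\infty}-1)\,e^{s\Delta_S}|f|$, so
$$\|e^{-sL_a}-P_s\|_q\lesssim s\qquad(0<s\le1).\tag{4}$$

Both semigroups thus map $L^1$ to $L^\infty$. Hence $e_\alpha$ and $\phi_\alpha$ are bounded functions, and the projection $\Pi_\alpha=\langle\cdot,e_\alpha\rangle e_\alpha$ is bounded on every $L^q(S)$.

The $e_\alpha$ span a dense subspace of $L^q(S)$ for $q<\infty$. Indeed, for bounded $f$ we have $P_sf\to f$ in $L^q$ as $s\to0$, and the eigenfunction expansion of $P_sf$ converges uniformly.

**Logarithmic coordinates.** Identify a radial function $f$ with $g(x)=e^{dx/2}f(e^x)$, $x\in\mathbb R$. Then
$$\|f\|_{L^p(r^{d-1}dr)}=\|e^{\sigma x}g\|_{L^p(\mathbb R)},\qquad \sigma=\frac dp-\frac d2 .$$
So the operator $g\mapsto k*g$ has the same norm on $L^p(r^{d-1}dr)$ as convolution with $e^{\sigma t}k(t)$ has on $L^p(\mathbb R)$. Condition (1) reads
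$$-1-\nu_*<\sigma<1+\mu_*.\tag{5}$$

Write the Fourier transform as $\hat g(z)=\int e^{zx}g(x)\,dx$ with $z\in i\mathbb R$. The Mellin transform of $J_\kappa$ is given by [11, 10.22.43], and it shows that $\mathcal H_\kappa$ acts on $L^2$ by
$$\hat g(z)\mapsto 2^zG_\kappa(z)\,\hat g(-z),\qquad G_\kappa(z)=\frac{\Gamma\big(\frac{\kappa+1+z}2\big)}{\Gamma\big(\frac{\kappa+1-z}2\big)};$$
see [8, Proposition 4.5]. Therefore $\mathcal H_\nu\mathcal H_\mu$ is the Fourier multiplier with symbol $G_\nu/G_\mu$. We use this only as an identity on $L^2$.

## 3. The exponential formula

Hypothesis (H1) and the mean value theorem give
$$\|E_s\|_2\lesssim s.\tag{6}$$

**Proposition 3.** *Assume (H1), and let $p\in(1,\infty)$ satisfy (1). If $U$ is bounded on $L^p(S)$ and*
$$\int_0^1\|E_s\|_p\,\frac{ds}{s^{3/2}}<\infty,\tag{7}$$
*then $W$ is bounded on $L^p(\mathbb R^d)$.*

*Proof.* We have $W=UT$, where $T(fe_\alpha)=(\mathcal H_{\nu_\alpha}\mathcal H_{\mu_\alpha}f)e_\alpha$. It suffices to bound $T$.

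**Step 1: we may assume that all orders are at least $2d$.** Fix $\alpha$ and write $\mu=\mu_\alpha$, $\nu=\nu_\alpha$. Since $\Gamma(w+1)=w\Gamma(w)$,
$$\frac{G_\nu}{G_\mu}=\frac{G_{\nu+2}}{G_{\mu+2}}\Big(\frac{2(\nu+1)}{\nu+1+z}-1\Big)\Big(\frac{2(\mu+1)}{\mu+1-z}-1\Big).$$
The functions $(\nu+1+z)^{-1}$ and $(\mu+1-z)^{-1}$ are the Fourier transforms of $e^{(\nu+1)t}\mathbf 1_{t<0}$ and $e^{-(\mu+1)t}\mathbf 1_{t>0}$. By (5), both kernels remain integrable after multiplication by $e^{\sigma t}$. So the product of the two brackets is the symbol of a radial operator $N$ that is bounded on $L^p$.

It follows that $T=T'\,\big(I+(N-I)\Pi_\alpha\big)$, where $T'$ is obtained from $T$ by raising $\mu_\alpha$ and $\nu_\alpha$ by $2$. The corresponding change in $E_s$ is $O(s)\Pi_\alpha$, which preserves (6) and (7).

After finitely many such changes, all orders are at least $2d$. We keep the notation $\mu_\alpha,\nu_\alpha,T,E_s$ for the modified objects. The numbers $\mu_\alpha^2$ and $\nu_\alpha^2$ remain within a bounded distance of the eigenvalue $\lambda_\alpha$ of $L_0$ on $e_\alpha$.

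For $s\ge1$ we can write $E_s=P_{1/2}D_sP_{1/2}$, where $D_s$ is diagonal with entries
$$e^{\lambda_\alpha}\big(e^{-s\mu_\alpha^2}-e^{-s\nu_\alpha^2}\big)=O\big(e^{-4d^2(s-1)}\big).$$
Since $P_{1/2}$ maps $L^p$ to $L^2$ and $L^2$ to $L^p$, we obtain
$$\|E_s\|_2+\|E_s\|_p\lesssim e^{-4d^2s}\qquad(s\ge1).\tag{8}$$

**Step 2: the logarithm of the symbol.** Let $\psi=\Gamma'/\Gamma$. Gauss's formula [11, 5.9.16] gives
$$\psi(w)-\psi(w')=\int_0^\infty\frac{e^{-w'u}-e^{-wu}}{1-e^{-u}}\,du\qquad(\operatorname{Re}w,\operatorname{Re}w'>0).$$
Substituting $u=2t$, we get for $z\in i\mathbb R$
$$\frac{\partial_\kappa G_\kappa(z)}{G_\kappa(z)}=\int_0^\infty e^{-\kappa t}\,\frac{\sinh zt}{\sinh t}\,dt .$$
Integration in $\kappa$ from $\mu$ to $\nu$ yields
$$\frac{G_\nu(z)}{G_\mu(z)}=\exp\int_0^\infty\frac{e^{-\mu t}-e^{-\nu t}}{t}\,\frac{\sinh zt}{\sinh t}\,dt .$$
Now insert the subordination formula
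$$\frac{e^{-\kappa t}}t=\frac1{2\sqrt\pi}\int_0^\infty e^{-t^2/4s}\,e^{-s\kappa^2}\,\frac{ds}{s^{3/2}} .$$
Fubini's theorem applies, because $e^{-s\mu^2}-e^{-s\nu^2}$ has constant sign and $\sinh zt/\sinh t$ is integrable. Thus
$$\frac{G_\nu(z)}{G_\mu(z)}=\exp\Big(\frac1{2\sqrt\pi}\int_0^\infty\zeta_s(z)\big(e^{-s\mu^2}-e^{-s\nu^2}\big)\frac{ds}{s^{3/2}}\Big),\tag{9}$$
where
$$\zeta_s(z)=\int_0^\infty e^{-t^2/4s}\,\frac{\sinh zt}{\sinh t}\,dt .$$
This function is the symbol of the radial operator
$$Z_sg(x)=\mathrm{p.v.}\int_{\mathbb R}\frac{e^{-t^2/4s}}{2\sinh t}\,g(x-t)\,dt .$$

**Step 3: the norm of $Z_s$.** Since $|\sigma|<d/2$,
$$e^{\sigma t}\,\frac{e^{-t^2/4s}}{\sinh t}=\frac{e^{-t^2/4s}}{t}+O\big(e^{d|t|/2-t^2/4s}\big).$$
The error term has $L^1(\mathbb R)$ norm $O(\sqrt s\,e^{d^2s/4})$.

The Gaussian $e^{-t^2/4s}$ is the average of $e^{i\xi t}$ against the probability measure $\sqrt{s/\pi}\,e^{-s\xi^2}d\xi$. So the main term is an average of modulated Hilbert kernels $e^{i\xi t}/t$. By M. Riesz's theorem, convolution with it is bounded on $L^p(\mathbb R)$ uniformly in $s$. The same reasoning applies with $p=2$, and hence
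$$\|Z_s\|_2+\|Z_s\|_p\lesssim e^{d^2s}\qquad(s>0).\tag{10}$$

**Step 4: exponentiation.** By (6), (7), (8) and (10),
$$\int_0^\infty\|Z_s\|_q\,\|E_s\|_q\,\frac{ds}{s^{3/2}}<\infty\qquad\text{for } q=2 \text{ and } q=p.$$
So the weak integral
$$B=\frac1{2\sqrt\pi}\int_0^\infty Z_sE_s\,\frac{ds}{s^{3/2}}$$
defines an operator that is bounded on $L^2(\mathbb R^d)$ and on $L^p(\mathbb R^d)$.

On functions $f(r)e_\alpha(\theta)$, the operator $B$ is the multiplier whose symbol is the exponent in (9), with $\mu=\mu_\alpha$ and $\nu=\nu_\alpha$. Hence $T=e^B$ on $L^2$. The exponential series gives $\|T\|_p\le e^{\|B\|_p}$. ∎

If $a$ is constant, we can take $\phi_\alpha=e_\alpha$. Then $U=I$ and $E_s=(1-e^{-sa})P_s$, so (7) is immediate. Proposition 3 therefore already covers the inverse-square potential of [2], and it allows an arbitrary $A$ in every dimension.

## 4. Proof of Theorem 1

We verify the two hypotheses of Proposition 3 for every $p\in(1,\infty)$.

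Let $1<q<\infty$ and $0<s\le1$. The finitely many indices outside $J$ contribute operators of $L^q$ norm $O(1)$ to $U$ and $O(s)$ to $E_s$. Their projections $\Pi_\alpha$ are bounded. By density, it is therefore enough to estimate $U$ and $E_s$ on finite sums $f=\sum_{\alpha\in J}x_\alpha e_\alpha$.

**Boundedness of $U$.** Freeze the variable in $R_\alpha$ by setting
$$F(\omega,\theta)=\sum_\alpha\big(1+R_\alpha(\omega)\big)x_\alpha e_\alpha(\theta),$$
and put
$$M(\theta)=\|F(\cdot,\theta)\|_{L^q(S)}+\|\nabla_\omega^{d-1}F(\cdot,\theta)\|_{L^q(S)} .$$
By Fubini's theorem and (H2), $\|M\|_q\lesssim\|f\|_q$.

The quantity $M(\theta)$ is equivalent to the $W^{d-1,q}(S)$ norm of $F(\cdot,\theta)$. Since $\dim S=d-1$, this space embeds in the Hölder space $C^{0,1-1/q}(S)$ by the Sobolev–Morrey theorem. Hence
$$|F(\omega,\theta)|\lesssim M(\theta),\qquad |F(\omega,\theta)-F(\theta,\theta)|\lesssim|\omega-\theta|^{1-1/q}M(\theta).\tag{11}$$
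As $Uf(\theta)=F(\theta,\theta)$, the first bound shows that $U$ is bounded on $L^q$ for every $1<q<\infty$. By duality, so is $U^*=U^{-1}$.

**The bound for $E_s$.** From the definitions,
$$(UP_sf-P_sUf)(\omega)=\int_SK_s(\omega,\theta)\big(F(\omega,\theta)-F(\theta,\theta)\big)\,d\theta .$$
By (3), the kernel $|K_s(\omega,\theta)|\,|\omega-\theta|^{1-1/q}$ has integral $O(s^{\frac12-\frac1{2q}})$ in each variable. So (11) and Schur's test give
$$\|UP_sf-P_sUf\|_q\lesssim s^{\frac12-\frac1{2q}}\|f\|_q .$$
Next,
$$UE_s=UP_s-e^{-sL_a}U=(UP_s-P_sU)+(P_s-e^{-sL_a})U .$$
Using (4) and the boundedness of $U$ and $U^{-1}$, we conclude that
$$\|E_s\|_q\lesssim s^{\frac12-\frac1{2q}}.\tag{12}$$

Given $p\ge2$, take $q=3p$ and define $\vartheta\in(0,1]$ by $\frac1p=\frac\vartheta2+\frac{1-\vartheta}q$. Riesz–Thorin interpolation between (6) and (12) gives $\|E_s\|_p\lesssim s^\beta$, where
$$\beta=\vartheta+(1-\vartheta)\Big(\frac12-\frac1{2q}\Big)=\frac12+\frac1p-\frac{3(1-\vartheta)}{2q}\ge\frac12+\frac1{2p}.$$
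This proves (7) for $p\ge2$. Since $E_s$ is self-adjoint, (7) also holds for $1<p<2$. By Proposition 3, $W$ is bounded on $L^p(\mathbb R^d)$ whenever (1) holds.

**Sharpness.** The right-hand inequality in (1) always holds, because $\mu_*\ge n$. Suppose that the left-hand one fails. Choose $\alpha$ with $\nu_\alpha=\nu_*$, and let $f(r)=r^{\mu_\alpha-n}e^{-r^2/2}$. Then $fe_\alpha\in L^2\cap L^p$, and $\mathcal H_{\mu_\alpha}f=f$ by [11, 10.22.51]. So $W(fe_\alpha)=(\mathcal H_{\nu_*}f)\phi_\alpha$.

The function $t^{-\nu_*}J_{\nu_*}(t)$ is bounded and has a positive limit at $0$. By dominated convergence, $\mathcal H_{\nu_*}f(r)\sim c\,r^{\nu_*-n}$ as $r\to0$, with $c>0$. Since $(n-\nu_*)p\ge d$, this function is not in $L^p(r^{d-1}dr)$.

**The adjoint.** The operator $W^*$ is bounded on $L^p$ exactly when $W$ is bounded on $L^{p'}$. Passing from $p$ to $p'$ replaces $\sigma$ by $-\sigma$, which exchanges $\mu_*$ and $\nu_*$ in (5). ∎

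## 5. The hypotheses of [1] imply (H1) and (H2)

In [1], all but finitely many indices are pairs $(j,k)$ with $j\ge\ell$ and $1\le k\le m_j$. Let $J$ be the set of these pairs. For an array $(c_{jk})$, let $\bar c_j$ be its average over $k$, and let $\mathfrak D$ be the forward difference in $j$. Say that the array satisfies $(\mathrm D_N)$ if
$$\sup_{2^L\ge\ell}\ 2^{(N-1)L}\sum_{j=2^L}^{2^{L+1}}|\mathfrak D^N\bar c_j|\lesssim1 .$$
Put $N_0=\lfloor(d-1)/2\rfloor$. Besides clustering, [1, Theorem 2.9] makes two assumptions.

- *Discrete multiplier basis* [1, Definition 2.1]. An array with $|\bar c_j|\lesssim1$ that satisfies $(\mathrm D_N)$ for $1\le N\le N_0$ has $\|c\|_{M_q}\lesssim1$ for all $1<q<\infty$.
- *Proper perturbation* [1, Definition 2.4]. One has $\nu_{jk}^2-\mu_{jk}^2=C_a+O(1/j)$ and $\phi_{jk}=(1+R_{jk})e_{jk}$. In addition, the arrays $R_{jk}(\omega)$ and $\nabla^{d-1}R_{jk}(\omega)$ have bounded averages and satisfy $(\mathrm D_{N_0+1})$, uniformly in $\omega$. The definition also imposes smallness conditions, which we do not need.

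Hypothesis (H1) is immediate. For (H2), it suffices to show that $(\mathrm D_N)$ implies $(\mathrm D_{N-1})$ when $N\ge2$ and $\bar c$ is bounded.

Summing over dyadic blocks gives $\sum_{i\ge j}|\mathfrak D^N\bar c_i|\lesssim j^{1-N}$. So $\mathfrak D^{N-1}\bar c_j$ converges, and its limit is $0$ because $\bar c$ is bounded. Hence $|\mathfrak D^{N-1}\bar c_j|\lesssim j^{1-N}$, which gives $(\mathrm D_{N-1})$. Thus Theorem 1 contains [1, Theorem 2.9].

**Remark.** As printed in the December 2024 arXiv version, [1, Definition 2.1] asks too much of a basis, because it restricts only the averages of the array. The array with $c_{j1}=-c_{j2}=j$ and all other entries zero has zero averages, but it is never a multiplier.

Our proof does not exploit this defect. It needs the multiplier property only for the two arrays in (H2), for which [1] also needs it in its estimate of $I_3$. So Theorem 1 also covers any amendment of the definitions under which those two arrays remain uniformly bounded multipliers. Our own hypotheses hold, for example, for every $d$, every $A$ and every admissible constant $a$, with $R_\alpha=0$.

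## 6. Proof of Theorem 2

Let $d=2$. Then $n=0$, and (1) holds for all $1<p<\infty$. Identify $A$ with its tangential component, and let $\Phi=\frac1{2\pi}\int_0^{2\pi}A$ be the flux. The functions
$$u_k(\theta)=(2\pi)^{-1/2}\exp\Big(i(k+\Phi)\theta-i\int_0^\theta A\Big),\qquad k\in\mathbb Z,$$
form an orthonormal basis, and $L_0u_k=(k+\Phi)^2u_k$. Each eigenspace has dimension at most two. Hence every eigenfunction $v$ of $L_0$ satisfies $\|v\|_\infty\le\|v\|_2$.

**(a)** We have
$$(U-I)f=\sum_\alpha\langle f,e_\alpha\rangle(\phi_\alpha-e_\alpha),\qquad (U^*-I)f=\sum_\alpha\langle f,\phi_\alpha\rangle(e_\alpha-\phi_\alpha).$$
By the Cauchy–Schwarz inequality, both operators map $L^2$ to $L^\infty$. This is Bari's idea of quadratically close bases.

For $0<s\le1$, (H1) gives $|e^{-s\mu_\alpha^2}-e^{-s\nu_\alpha^2}|\lesssim se^{-s\mu_\alpha^2}$. By Cauchy–Schwarz again,
$$\|E_sf\|_\infty\lesssim s\Big(\sum_ke^{-2s(k+\Phi)^2}\Big)^{1/2}\|f\|_2\lesssim s^{3/4}\|f\|_2 .$$
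So for $p\ge2$ the operators $U$ and $U^*$ are bounded on $L^p(S)$, and $\|E_s\|_p\lesssim s^{3/4}$. By duality the same holds for $1<p<2$. Proposition 3 now bounds $W$ for all $1<p<\infty$, and duality bounds $W^*$.

**(b)** Number both spectra increasingly by $\alpha=1,2,\dots$. Then $\mu_\alpha\sim\alpha/2$. The min–max principle gives $|\nu_\alpha^2-\mu_\alpha^2|\le\|a\|_\infty$, which is (H1).

Take any corresponding orthonormal eigenbasis $(\phi_\alpha)$ of $L_a$. Let $v_\alpha$ be the orthogonal projection of $\phi_\alpha$ onto $\ker(L_0-\mu_\alpha^2)$. The eigenvalue equation reads
$$\big(\nu_\alpha^2-(k+\Phi)^2\big)\langle\phi_\alpha,u_k\rangle=\langle a\phi_\alpha,u_k\rangle .$$
The distinct values of $|k+\Phi|$ are uniformly separated. So for large $\alpha$ and $|k+\Phi|\ne\mu_\alpha$,
$$\big|\nu_\alpha^2-(k+\Phi)^2\big|\ge\tfrac12\mu_\alpha\,\big|\mu_\alpha-|k+\Phi|\big| .$$
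The Cauchy–Schwarz and Bessel inequalities then give
$$\|\phi_\alpha-v_\alpha\|_\infty\lesssim\frac{\|a\|_\infty}{\mu_\alpha}\Big(\sum_{|k+\Phi|\ne\mu_\alpha}\big|\mu_\alpha-|k+\Phi|\big|^{-2}\Big)^{1/2}\lesssim\frac1\alpha .$$

The one or two vectors $v_\alpha$ belonging to a given eigenspace of $L_0$ are therefore orthonormal up to errors $O(1/\alpha)$. For large $\alpha$, the Gram–Schmidt process turns them into an orthonormal basis $e_\alpha$ of that eigenspace. It moves them by $O(1/\alpha)$ in $L^2$, hence also in $L^\infty$. In the finitely many remaining eigenspaces, choose any orthonormal bases. Then $\|\phi_\alpha-e_\alpha\|_\infty=O(1/\alpha)$, which is square summable. ∎

The bases that define $W$ in [1, Section 5] are normalized there so that $\nu_{jk}^2-\mu_{jk}^2=O(1)$ and $\|\phi_{jk}-e_{jk}\|_\infty=O(1/j)$, in each of the three cases considered. So part (a) applies to the very operators of [1, Theorem 2.13].
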